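\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fra}{Fra\"\i ss\'e}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SB}{\mathcal{SB}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cone}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\hull}{hull}

\title[Large conjugacy classes by counting]{Large conjugacy classes for ordered trees and posets, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwiatkowska and Malicki showed that the automorphism groups of the universal ordered boron tree and of the universal ordered poset have a comeager conjugacy class, while all their $2$-dimensional diagonal conjugacy classes are meager. We give a short proof, which includes the cofinal amalgamation property for partial automorphisms. In dimension one, we replace normal forms by a count of the ways in which finitely many orbits can be completed. In dimension two, one argument covers both structures.
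\end{abstract}

\maketitle

\section{Introduction}

How large can conjugacy classes be in the automorphism group of a linearly ordered structure? The question arises in the search for a non-archimedean Polish group that is extremely amenable and has ample generics, because an extremely amenable permutation group preserves a linear order. The group $\Aut(\mathbb{Q},<)$ has a comeager conjugacy class (Truss \cite{T1}), but no comeager diagonal conjugacy class of pairs (Hodkinson; see \cite{T2,Si}). Kwiatkowska and Malicki \cite{KM} found two more ordered structures that behave in this way. The purpose of this article is to give a simpler proof of their theorem. The notation is explained in Section \ref{s:def}.

\begin{theorem}[Kwiatkowska--Malicki]\label{main}
Let $\F$ be the class of ordered boron trees or the class of finite ordered posets, and let $M$ be its \fra{} limit.
\begin{enumerate}
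\item $\F_1$ has JEP and CAP, and $\Aut(M)$ has a comeager conjugacy class.
\item $\F_2$ does not have WAP, and every $2$-dimensional diagonal conjugacy class in $\Aut(M)$ is meager.
\end{enumerate}
\end{theorem}

For trees, the proof in \cite{KM} uses a normal form for partial automorphisms, and a case analysis of the relative positions of two orbits. Malicki \cite{Ma} later gave a shorter treatment of trees, by way of ordered ultrametric spaces. For posets, the proof of (1) in \cite{KM} adapts that of Kuske and Truss \cite{KT} for the random poset. It produces, one pair of orbits at a time, a \emph{determined} partial automorphism, that is, one whose orbits can be completed in only one way. Kaplan, Rzepecki and Siniora \cite{KRS} treated meet-trees by combining determined partial automorphisms with amalgamation of total automorphisms. Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki \cite[Section 4]{BKKM} turned this into a general strategy.

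We use the same two ingredients for (1), but we never construct a determined partial automorphism. The possible completions of the orbits form a compact space. If this space is countable, then it has an isolated point, and that is all we need (Proposition \ref{criterion}). This is the familiar reason why small theories have atomic models; a related countability criterion for WAP is due to Ivanov \cite{Iv}. For trees, the count requires no classification of orbits: finitely many orbits of points give finitely many orbits of cones, and a cone meets an orbit in an interval (Lemma \ref{treesmall}). For posets, we borrow from \cite{KT,KM} the idea of adding auxiliary orbits. We first make the partial order as small as possible, after which one layer of upper bounds handles all pairs of orbits at once (Lemma \ref{posetsmall}).

For (2), we move a point until one of the two automorphisms can be modified at it. This plan underlies the arguments in \cite{Si,KM,KRS}, as well as Navas's proof that non-abelian free groups have no isolated left orders \cite{Na}. Here the point is found in one step, as the first point of a path that leaves the hull of a finite set (Proposition \ref{pairs}). Apart from \fra's theorem and the Baire category theorem, the only result we quote is the standard Theorem \ref{KR}.

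\section{Definitions}\label{s:def}

Let $\F$ be a \fra{} class in a finite relational signature, with limit $M$. The group $\Aut(M)$ carries the topology of pointwise convergence. Its \emph{$n$-dimensional diagonal conjugacy classes} are the orbits of its action on $\Aut(M)^n$ by simultaneous conjugation.

The class $\F_n$ consists of the tuples $(A,p_1,\dots,p_n)$, where $A\in\F$ and each $p_i$ is a partial automorphism of $A$. An embedding into $(B,q_1,\dots,q_n)$ is an embedding $\phi\colon A\to B$ with $\phi p_i\subseteq q_i\phi$ for all $i$. The class $\F_n$ has \emph{JEP} if any two members embed in a third. It has \emph{WAP} if every member $\mathbf{A}$ has an extension $\mathbf{A}'$ such that any two extensions of $\mathbf{A}'$ embed in a common member by maps that agree on $\mathbf{A}$. It has \emph{CAP} if the maps can moreover be required to agree on $\mathbf{A}'$.

\begin{theorem}[\cite{T1}; see also {\cite[Theorem 6.2]{KR}}]\label{KR}
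If $\F_1$ has JEP and CAP, then $\Aut(M)$ has a comeager conjugacy class.
\end{theorem}

An \emph{$\F$-structure} is a countable structure whose finite substructures all lie in $\F$. A \emph{system} is a pair $(X,f)$, where $X$ is an $\F$-structure and $f\in\Aut(X)$. It \emph{extends} $(A,p)\in\F_1$ if $A$ is a substructure of $X$ and $p\subseteq f$. By ultrahomogeneity of $M$, every member of $\F_1$ is extended by some system.

An \emph{ordered poset} is a structure $(A,\prec,<)$, where $\prec$ is a strict partial order and $<$ is a linear order containing it. The finite ones form the class $\PP$. Convexity always refers to $<$, and $K<L$ means that $x<y$ for all $x\in K$ and $y\in L$.

An \emph{ordered boron tree} is the set of leaves of a finite rooted binary tree, linearly ordered from left to right, together with the ternary relation $z\in\cone{x,y}$. Here the \emph{cone} $\cone{x,y}$ is the set of leaves above the meet of $x$ and $y$; in particular, $\cone{x,x}=\{x\}$. These structures form the class $\SB$. The following facts are clear for finite trees, and so they hold in every $\SB$-structure.
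\begin{enumerate}
\item[(C1)] Cones are convex, two cones that intersect are nested, and $\cone{x,y}$ is the smallest cone containing $x$ and $y$.
\item[(C2)] If $x<y<z$, then exactly one of $z\notin\cone{x,y}$ and $x\notin\cone{y,z}$ holds.
\end{enumerate}
The signature used in \cite{KM} consists of $<$ and relations $S$ and $R$. There $S(x,y,z)$ means $\cone{x,y}<\{z\}$, and $R$ is quantifier-free definable from $S$ and $<$. By (C1) and (C2), the two signatures are quantifier-free interdefinable, so they give the same embeddings and partial automorphisms.

A \emph{block} of an $\SB$-structure is a nonempty set $K$ with $\cone{x,y}\subseteq K$ for all $x,y\in K$. Cones are blocks, and so are unions of chains of blocks. If $x\in V$, then the smallest block containing $V$ is
\[ \hull(V)=\bigcup_{y\in V}\cone{x,y}. \]
For finite $V$, this is the cone $\cone{\min V,\max V}$. It follows from (C1) that blocks are convex, and that two blocks that intersect are nested.

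If $A$ is a substructure of $B$, then the \emph{trace} $K\cap A$ of a block $K$ of $B$ is empty or a block of $A$. Conversely, a block $E$ of $A$ is the trace of its hull in $B$. Thus the blocks of $B$ with trace $E$ form a nonempty chain. It has a smallest member, the hull of $E$, and a largest member, its union.

\section{Dimension one. A comeager conjugacy class}

\subsection{A condition that implies CAP}

We say that \emph{systems amalgamate} if the following holds. Let $(B,f)$ and $(C,g)$ be systems that induce the same system on $A=B\cap C$, which may be empty. Then there is an $\F$-structure on $B\cup C$ that has $B$ and $C$ as substructures and $f\cup g$ as an automorphism.

Let $(X,f)$ be a system and let $A\subseteq X$ be finite. The \emph{diagram} of $(X,f)$ over $A$ is the set of atomic formulas, including equalities, in the symbols $(a,n)\in A\times\ZZ$ that become true when $(a,n)$ is read as $f^n(a)$. We call $(A,p)\in\F_1$ \emph{small} if the systems extending it have only countably many diagrams over $A$.

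\begin{proposition}\label{criterion}
Suppose that systems amalgamate, and that every member of $\F_1$ has a small extension. Then $\F_1$ has JEP and CAP.
\end{proposition}

\begin{proof}
Amalgamation over the empty set gives JEP. For CAP, we may start with a small $(A,p)$. A set of atomic formulas is the diagram over $A$ of a system extending $(A,p)$ exactly when
\begin{itemize}
\item equality is a congruence, and every finite set of symbols describes a member of $\F$;
\item the set is invariant under the shift $(a,n)\mapsto(a,n+1)$;
\item the symbols $(a,0)$ describe $A$, and $(a,1)=(p(a),0)$ for $a\in\dom(p)$.
\end{itemize}
These are closed conditions in the product topology. So the diagrams form a nonempty countable compact metrizable space, which has an isolated point by the Baire category theorem. Let $(X,f)$ have this diagram, and let $N$ be such that its restriction to the symbols $(a,n)$ with $|n|\le N$ isolates it. Put $A'=\bigcup_{|n|\le N}f^n[A]$ and $p'=f\cap(A')^2$.

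Given two extensions of $(A',p')$ in $\F_1$, extend them to systems $(B,g)$ and $(C,h)$. For $|n|\le N$, the maps $g^n$, $h^n$ and $f^n$ agree on $A$. Hence both systems have the isolated diagram. This means that $g^n(a)\mapsto h^n(a)$ is an isomorphism between the subsystems generated by $A$, and it is the identity on $A'$. Identify these subsystems and amalgamate over them. The restriction of the amalgam to the union of the two given finite extensions is the required member of $\F_1$.
\end{proof}

In a linearly ordered system, the sequence $(f^n(b))_{n\in\ZZ}$ is constant or strictly monotone. Hence
\begin{equation}\label{interval}
\{n : f^n(b)\in K\}\ \text{ is an interval of $\ZZ$ whenever $K$ is convex.}
\end{equation}
Empty and unbounded intervals are allowed, and there are countably many intervals in all. Apply this to $K=\{x: a\le x\}$ for $a,b\in A$. We see that the part of a diagram concerning $=$ and $<$ has only countably many possible values. To prove smallness, it therefore suffices to count the possibilities for the remaining relation.

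\subsection{Ordered boron trees}

\begin{theorem}\label{trees}
The class $\SB_1$ has JEP and CAP.
\end{theorem}

By Proposition \ref{criterion}, this follows from Lemmas \ref{treesmall} and \ref{treeamalg} below.

\begin{lemma}\label{treesmall}
Every $(A,p)\in\SB_1$ is small.
\end{lemma}

\begin{proof}
Let $(X,f)$ extend $(A,p)$. We may assume that $X=\bigcup_n f^n[A]$. We first show that there are finitely many cones up to translation by powers of $f$.

Fix $a,b\in A$ and write $b_n=f^n(b)$. If $y$ lies between $x$ and $z$, then by (C1) the cone $\cone{x,z}$ is the larger of $\cone{x,y}$ and $\cone{y,z}$. So for $m\ne n$ the cone $\cone{b_m,b_n}$ equals some $\cone{b_i,b_{i+1}}$, which is a translate of $\cone{b_0,b_1}$. The cones $\cone{a,b_n}$, $n\in\ZZ$, form a chain, and (C1) gives
\[ \cone{a,b_m}\subsetneq\cone{a,b_n}\quad\Longrightarrow\quad\cone{a,b_n}=\cone{b_m,b_n}. \]
Thus every member of this chain, except possibly a smallest one, is a translate of $\cone{b_0,b_1}$. Every cone is a translate of some $\cone{a,f^n(b)}$ with $a,b\in A$, so the claim follows.

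Let the cones of $X$ be the translates of $K_1,\dots,K_r$. Then $z\in\cone{x,y}$ if and only if each translate of each $K_i$ that contains $x$ and $y$ contains $z$. So the ternary part of the diagram is determined by the finitely many sets $\{n: f^n(a)\in K_i\}$, where $a\in A$ and $i\le r$. By \eqref{interval}, these sets are intervals.
\end{proof}

The next lemma lets us amalgamate without checking that the branching is binary.

\begin{lemma}\label{refine}
Let $\LL$ be a family of convex subsets of a countable linear order $D$, any two of which are nested or disjoint. There is a unique $\SB$-structure on $(D,<)$ such that, for $x<y<z$,
\[ x\notin\cone{y,z}\iff\text{some member of $\LL$ contains $y$ and $z$, but not $x$.} \]
\end{lemma}

\begin{proof}
By (C1) and (C2), this rule determines the ternary relation. The rule is compatible with taking traces, so we may assume that $D$ is finite. After adding $D$ and the singletons and removing $\emptyset$, the family $\LL$ is a rooted tree under inclusion. Whenever a member has children $K_1<\dots<K_m$, add the sets $K_1\cup\dots\cup K_i$ for $1<i<m$. This makes the tree binary. It does not change the right-hand side of the rule, because each new set is an initial segment of an old one. The binary tree is as required.
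\end{proof}

\begin{lemma}\label{treeamalg}
Systems of $\SB$-structures amalgamate.
\end{lemma}

\begin{proof}
Let $(B,f)$, $(C,g)$ and $A=B\cap C$ be given, and put $D=B\cup C$. Let $K$ be a block of $B$ and $L$ a block of $C$ with the same nonempty trace on $A$. Call $(K,L)$ \emph{matched} if $K$ is the smallest block of $B$ with this trace, or $L$ is the largest block of $C$ with this trace. Every block of $B$ or $C$ that meets $A$ occurs in a matched pair.

Any two matched pairs can be named $(K,L)$ and $(K',L')$ so that
\begin{equation}\label{nested}
(K\subseteq K'\text{ and }L\subseteq L')\qquad\text{or}\qquad(K<K'\text{ and }L<L').
\end{equation}
Indeed, their traces $E,E'$ are blocks of $A$, and any two blocks are nested or disjoint. So $E<E'$ gives the second alternative, and $E\subsetneq E'$ gives the first. If $E=E'$, then $K,K'$ are nested and so are $L,L'$. Moreover, $K\subsetneq K'$ forces $L'$ to be the largest block with this trace, and then $L\subseteq L'$.

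We now order $D$. For each matched pair, consider the sets
\[ I=\{x\in B: \{x\}<K\}\cup\{x\in C: \{x\}<L\}\qquad\text{and}\qquad J=I\cup K\cup L. \]
Their traces on $B$ and on $C$ are initial segments, and $J\setminus I=K\cup L$. By \eqref{nested}, all the sets $I$ and $J$ together form a chain. Call two points equivalent if they lie in the same members of this chain. The chain orders the equivalence classes linearly. Each $a\in A$ is alone in its class, since $(\{a\},\{a\})$ is matched. In every other class, put the points of $B$, in their given order, before the points of $C$, in their given order. We obtain a linear order on $D$ that extends the orders of $B$ and $C$, and in which all the sets $K\cup L$ are convex.

Let $\LL$ consist of the sets $K\cup L$, for matched $(K,L)$, and of the blocks of $B$ and of $C$ that miss $A$. Let $K_0$ be a block of $B$ that misses $A$. For matched $(K,L)$ we cannot have $K\subseteq K_0$, so $K_0$ lies inside $K$ or on one side of it. Hence $K_0$ is contained in $K\cup L$ or disjoint from it. It also lies in a single equivalence class, and so it is convex in $D$. The same applies to blocks of $C$ that miss $A$. Together with \eqref{nested}, this shows that Lemma \ref{refine} applies to $\LL$.

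The nonempty traces of $\LL$ on $B$ are exactly the blocks of $B$, and likewise for $C$. Hence $B$ and $C$ are substructures of the resulting $\SB$-structure. The construction involves no choices, so $f\cup g$ is an automorphism.
\end{proof}

\subsection{Ordered posets}

\begin{theorem}\label{posets}
The class $\PP_1$ has JEP and CAP.
\end{theorem}

Again we verify the two assumptions of Proposition \ref{criterion}.

\begin{lemma}\label{posetamalg}
Systems of ordered posets amalgamate.
\end{lemma}

\begin{proof}
Use the usual amalgams of partial and of linear orders. For $b\in B\setminus A$ and $c\in C\setminus A$, put $b\prec c$ if $b\prec a\prec c$ for some $a\in A$, and put $c\prec b$ if $c\prec a\prec b$ for some $a\in A$. Put $c<b$ if $c<a<b$ for some $a\in A$, and $b<c$ otherwise. Then $<$ contains $\prec$, and both are preserved by $f\cup g$.
\end{proof}

For points $x,y$ of a system $(X,f)$, write
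\[ t_X(x,y)=\{n\in\ZZ : x\preceq f^n(y)\}. \]
Then $t_X(x,y)+t_X(y,z)\subseteq t_X(x,z)$. Call $x$ \emph{spiral} if $t_X(x,x)$ contains a nonzero integer. In particular, fixed points are spiral.

Call $T\subseteq\ZZ$ \emph{eventually periodic} if, for some $k,N\ge1$, it is $k$-periodic on $[N,\infty)$ and on $(-\infty,-N]$. There are countably many such sets, and they are closed under finite unions. A set closed under adding some $d\ne0$ is eventually periodic, since its indicator function is monotone on each residue class modulo $d$. Therefore
\begin{equation}\label{spiral}
\text{if $c$ is spiral, then $t_X(x,c)$, $t_X(c,y)$ and their sum are eventually periodic.}
\end{equation}

\begin{lemma}\label{posetsmall}
Every $(A,p)\in\PP_1$ has a small extension.
\end{lemma}

\begin{proof}
\textbf{Step 1. Shrinking the partial order.} Take a system $(X,f)$ extending $(A,p)$, with $X=\bigcup_nf^n[A]$. Call the pairs $(f^n(a),f^n(b))$, where $a\prec b$ in $A$ and $n\in\ZZ$, \emph{basic}. Replace $\prec$ on $X$ by the transitive closure of the basic pairs. The new relation is $f$-invariant, is contained in the old one, and agrees with it on $A$. So $(X,f)$ is still a system extending $(A,p)$.

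We claim that $t_X(a,b)$ is eventually periodic for $a,b\in A$. Each $n\in t_X(a,b)$ is witnessed by a chain from $a$ to $f^n(b)$ in which consecutive terms form basic pairs. If the chain contains a spiral point, then $n\in t_X(a,c)+t_X(c,b)$ for some spiral $c\in A$. Otherwise it meets each orbit at most once, so it has at most $|A|$ terms, and none of them is fixed. A point that is not fixed belongs to only finitely many basic pairs, so chains of this second kind account for finitely many $n$. Thus $t_X(a,b)$ is the union of a finite set and of the sets $t_X(a,c)+t_X(c,b)$ for spiral $c\in A$. The claim follows from \eqref{spiral}.

Fix $k,N\ge1$ that witness the eventual periodicity of all these sets. Take $N$ so large that any two points of $A$ in the same orbit are at most $N$ steps apart.

\textbf{Step 2. Adding upper bounds.} For each $b\in A$ and $d\in\{k,-k\}$, add new points $u_n=u_n^{b,d}$, $n\in\ZZ$, with $f(u_n)=u_{n+1}$. The only new instances of $\prec$ are
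\begin{align*}
x\prec u_n&\quad\text{if $x\in X$ and $x\preceq f^{n+jd}(b)$ for some $j\ge0$},\\
u_{n+jd}\prec u_n&\quad\text{for $j\ge1$}.
\end{align*}
This relation is transitive and $f$-invariant. In the order $<$, place the new orbits above $X$, one after another, and order each monotonically so that $u_{n+d}<u_n$. We get a system $(X',f)$. Let $U$ be the set of all the points $u_0^{b,d}$, and put
\[ A'=\bigcup_{|n|\le N+k}f^n[A\cup U],\qquad p'=f\cap(A')^2. \]

\textbf{Step 3. The extension $(A',p')$ is small.} Let $(Y,g)$ extend $(A',p')$. Then $g^n=f^n$ on $A\cup U$ for $|n|\le N+k$. We show that $t_Y(a,b)=t_X(a,b)$ for $a,b\in A$.

By the choice of $N$, the map $f^n(c)\mapsto g^n(c)$, where $c\in A$ and $n\in\ZZ$, is well defined. It sends basic pairs to $\prec$-related pairs, so $t_X(a,b)\subseteq t_Y(a,b)$.

Conversely, let $a\preceq g^n(b)$. If $|n|\le N$, this is a relation within $A'$, so $n\in t_X(a,b)$. Otherwise write $n=m+jd$, where $j\ge0$, $N\le|m|<N+k$, $|d|=k$, and $m,d$ have the sign of $n$. For $u=u_0^{b,d}$ we have $b\prec u$ and $g^d(u)\prec u$. Hence
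\[ a\preceq g^n(b)\prec g^n(u)\preceq g^m(u)=u_m^{b,d}. \]
So $a\prec u_m^{b,d}$ holds in $A'$, and thus in $X'$. By definition, $m+id\in t_X(a,b)$ for some $i\ge0$. By periodicity, $n\in t_X(a,b)$.

The points of $U$ are spiral in $Y$. By \eqref{spiral} and what we have just proved, $t_Y(x,y)$ is eventually periodic for all $x,y\in A\cup U$. These finitely many sets determine the relation $\preceq$ in the diagram of $(Y,g)$ over $A'$. So there are countably many possible diagrams.
\end{proof}

Theorems \ref{trees}, \ref{posets} and \ref{KR} give part (1) of Theorem \ref{main}.

\section{Dimension two. Meager conjugacy classes}

In this section $\F$ is $\SB$ or $\PP$, and $M$ is its limit.

\begin{theorem}\label{two}
The class $\F_2$ does not have WAP, and every $2$-dimensional diagonal conjugacy class in $\Aut(M)$ is meager.
\end{theorem}

For the ordered poset, let $\cone{x,y}$ denote the closed $<$-interval with endpoints $x$ and $y$. Let a \emph{block} be a nonempty convex set, and let $\hull$ be the convex hull. In both structures, $\hull(V)$ is then the union of the sets $\cone{x,y}$ with $x,y\in V$, and it equals $\cone{\min V,\max V}$ for finite $V$. Moreover,
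\begin{equation}\label{differ}
x<y<z\quad\Longrightarrow\quad\cone{x,y}\ne\cone{y,z}.
\end{equation}

\begin{lemma}\label{free}
Let $f\in\Aut(M)$, and let $W\subseteq K$ be blocks with $f[K]=K$. Let $p$ be a finite restriction of $f$ such that $\emptyset\ne(\dom(p)\cup\rng(p))\cap K\subseteq W$. For every $y\in K\setminus W$ there are $z_1<y<z_2$ such that $p\cup\{(y,z_1)\}$ and $p\cup\{(y,z_2)\}$ are partial automorphisms.
\end{lemma}

\begin{proof}
Put $Q=\rng(p)$. The point $y$ lies outside $W$, hence outside the hulls of $\dom(p)\cap K$ and of $Q\cap K$, and on the same side of both. Since $f$ maps the first hull onto the second, $y$ and $f(y)$ are points of $K$ outside $\hull(Q\cap K)$, and on the same side of it. As $K$ is convex, they lie outside $Q$ and determine the same cut in $Q$.

We need a point $z$, on a prescribed side of $y$, with the same quantifier-free type over $Q$ as $f(y)$. By the extension property of $M$, it suffices to find $z$ in an extension of $Q\cup\{y\}$ that belongs to $\F$.

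For posets, put $z$ immediately before or after $y$. Make it $\prec$-incomparable with $y$, and related to $Q$ as $f(y)$ is. Transitivity could fail only through $y\prec x\prec z$ or $z\prec x\prec y$ with $x\in Q$. But no point of $Q$ lies between $y$ and $z$.

For trees, let $v$ be $y$ or $f(y)$. In the finite tree $Q\cup\{v\}$, both $Q\cap K$ and $(Q\cap K)\cup\{v\}$ are traces of blocks, and so they are cones. Hence this tree is obtained from $Q$ by attaching $v$ as the sibling of the cone $Q\cap K$. The side is the same for both choices of $v$, so $y$ and $f(y)$ have the same type over $Q$. Now split the leaf $y$ into two sibling leaves $y$ and $z$, in the prescribed order.
\end{proof}

For a word $w$ in the free group on $s,t$, let $w(f,g)$ be its value at $s=f$, $t=g$.

\begin{proposition}\label{pairs}
Let $f,g\in\Aut(M)$, let $a\in M$ be moved by $f$ or by $g$, and let $A\subseteq M$ be finite. There are words $v,w$ and pairs $(f_1,g_1),(f_2,g_2)\in\Aut(M)^2$, both agreeing with $(f,g)$ on $A$, such that
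\[ v(f_1,g_1)(a)<w(f_1,g_1)(a)\qquad\text{and}\qquad v(f_2,g_2)(a)>w(f_2,g_2)(a). \]
\end{proposition}

\begin{proof}
We may assume that $a\in A$. Let $H$ be the group generated by $f$ and $g$, and let $\Omega$ be the $H$-orbit of $a$. Put
\[ K=\hull(\Omega),\qquad W=\hull\bigl((A\cup f[A]\cup g[A])\cap K\bigr). \]
Then $K$ is $H$-invariant, and $a\in W\subseteq K$.

We claim that $\Omega\not\subseteq W$. The block $W$ is the hull of a finite subset of $K$, so $W\subseteq\cone{x,y}$ for some $x<y$ in $\Omega$. If $\Omega\subseteq W$, then $K=\cone{x,y}$. Take $h\in H$ with $h(x)=y$. Then $x<y<h(y)$ and $\cone{y,h(y)}=h[K]=\cone{x,y}$, contradicting \eqref{differ}.

Take a shortest path from $a$ to a point $y\notin W$, where each step applies one of $f^{\pm1},g^{\pm1}$. Let $w$ be the corresponding word. All points of the path before $y$ lie in $W$. By symmetry, assume that the last step applies $g^{\pm1}$. Let $p\subseteq f$ consist of $f{\restriction}A$ and the pairs of $f$ used along the path. Then $(\dom(p)\cup\rng(p))\cap K\subseteq W$, so Lemma \ref{free} provides $z_1<y<z_2$. Extend $p\cup\{(y,z_i)\}$ to $f_i\in\Aut(M)$, and put $g_i=g$ and $v=sw$. Then $w(f_i,g_i)(a)=y$ and $v(f_i,g_i)(a)=z_i$.
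\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Take a member of $\F_2$ in which some point $a$ is moved, and let $(A,p,q)$ be any extension of it. View $A$ as a substructure of $M$, extend $p,q$ to automorphisms $f,g$, and apply Proposition \ref{pairs}. Restrict each $(f_i,g_i)$ to a finite set that contains $A$ and all points visited in evaluating $v$ and $w$ at $a$. This gives two extensions of $(A,p,q)$ that cannot be amalgamated over $a$. So $\F_2$ does not have WAP.

Now let $(f,g)\in\Aut(M)^2$, and suppose that $f$ or $g$ moves a point $a$. Let $\mathcal{C}$ be the set of pairs $(f',g')$ such that, for all words $v,w$,
\[ v(f',g')(a)<w(f',g')(a)\iff v(f,g)(a)<w(f,g)(a). \]
This set is closed, and in each of its pairs some coordinate moves $a$. By Proposition \ref{pairs}, it has empty interior. It contains all conjugates of $(f,g)$ by elements of the stabilizer of $a$, a subgroup of countable index. So the class of $(f,g)$ is covered by countably many conjugates of $\mathcal{C}$, and it is meager.

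Finally, the class of $(\mathrm{id},\mathrm{id})$ is a single point. Lemmas \ref{treeamalg} and \ref{posetamalg}, applied to identity maps, show that $\F$ has strong amalgamation. Hence $\Aut(M)$ is not discrete, and this class is meager too.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
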